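\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{{\mathbb R}^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\bb{{\mathbb B}}
\def\cc{{\mathcal C}}
\def\cd{{\mathcal D}}
\def\cf{{\mathcal F}}
\def\cm{{\mathcal M}}
\def\crr{{\mathcal R}}
\def\fz{\infty}
\def\vz{\varphi}
\def\ez{\epsilon}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\DeclareMathOperator{\diam}{diam}
\def\Diff{{\mathrm{Diff}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Classification of Quasiconformally Invariant Triebel-Lizorkin Spaces and Sharp Conditions for Composition
\footnotetext{{\it Mathematics Subject Classification:} Primary 30C65; Secondary 42B35, 46E35, 47B33.
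\endgraf {\it Key words and phrases:} quasiconformal mapping, Triebel-Lizorkin space, composition operator, Carleson condition, modulus of continuity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
{\bf Abstract}\quad
We determine all the homogeneous Triebel-Lizorkin spaces on $\rn$, $n\ge2$, that are invariant under quasiconformal mappings. They are $\mathrm{BMO}$, $\dot W^{1,n}$ and the spaces $\dot F^s_{n/s,\,q}$ with $s\in(0,1)$ and $q>n/(n+s)$. Thus the restriction on $q$ in the theorem of Koskela, Yang and Zhou, which they suspected to be removable, is necessary. We also extend their theorem to every $q\in(0,\fz]$ under a Carleson condition on the mapping, which is void when $q>n/(n+s)$. For $C^1$ diffeomorphisms this yields a necessary and sufficient condition on the modulus of continuity of the derivative. For volume-preserving quasiconformal mappings the exact range of invariance is $q>n/(n+s+1)$.
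\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Let $n\ge2$. A homeomorphism $f$ of $\rn$ is {\it $K$-quasiconformal} if $f\in W^{1,n}_{\rm loc}$ and $|Df|^n\le KJ_f$ almost everywhere, where $J_f\equiv|\det Df|$. A function space is {\it invariant} under $f$ if both $u\mapsto u\circ f$ and $u\mapsto u\circ f^{-1}$ are bounded on it.

The quasiconformal invariance of $\dot W^{1,n}(\rn)=\dot F^1_{n,\,2}(\rn)$ is classical, and that of $\mathrm{BMO}(\rn)=\dot F^0_{\fz,\,2}(\rn)$ is due to Reimann \cite{r74}. The work of Bourdon and Pajot \cite{bp03} covers $\dot F^s_{n/s,\,n/s}(\rn)$ for $s\in(0,1)$. Koskela, Yang and Zhou \cite[Theorem 1.1]{kyz} proved that $\dot F^s_{n/s,\,q}(\rn)$ is quasiconformally invariant whenever
\begin{equation}\label{e1.1}
s\in(0,1)\quad\text{and}\quad q\in(n/(n+s),\fz],
\end{equation}
and suggested that the lower bound on $q$ might only reflect their method. Indeed, they showed that the Haj\l asz-Triebel-Lizorkin space $\dot M^s_{n/s,\,q}(\rn)$, which equals $\dot F^s_{n/s,\,q}(\rn)$ under \eqref{e1.1}, is invariant for all $q>0$. Bonk, Saksman and Soto \cite{bss} later gave a second proof, by hyperbolic fillings, with the same lower bound on $q$. Koch, Koskela, Saksman and Soto \cite{kkss} proved a converse, deducing quasiconformality from the boundedness of the composition operator, and also treated the scaling invariant Besov spaces. For recent work on BMO and on $Q$-spaces see \cite{wz,lx}. To our knowledge, the range $q\le n/(n+s)$ has remained undecided, as have the endpoint spaces $\dot F^0_{\fz,\,q}(\rn)$ and $\dot F^1_{n,\,q}(\rn)$ with $q\ne2$.

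Our first theorem settles the question for all parameters.

\begin{thm}\label{t1.1}
Let $n\ge2$, $s\in\rr$ and $p,\,q\in(0,\fz]$. Then $\dot F^s_{p,\,q}(\rn)$ is invariant under all quasiconformal mappings of $\rn$ if and only if one of the following holds:

(i) $s=0$, $p=\fz$ and $q=2$;

(ii) $s\in(0,1)$, $p=n/s$ and $q\in(n/(n+s),\fz]$;

(iii) $s=1$, $p=n$ and $q=2$.

\noindent In every other case there are a quasiconformal mapping $f$ and functions $u_i\in C_c^\fz(\rn)$ such that $\|u_i\|_{\dot F^s_{p,\,q}(\rn)}=1$ and $\|u_i\circ f\|_{\dot F^s_{p,\,q}(\rn)}\to\fz$.
\end{thm}

The ``if'' part consists of the known results just quoted; what we prove is the last assertion. Since it involves only test functions, it does not depend on how one composes a distribution with $f$.

We next ask which mappings do act on $\dot F^s_{n/s,\,q}(\rn)$ when $q$ is small. Let $\cd$ be the family of dyadic cubes. For a quasiconformal mapping $f$ and $R\in\cd$, set
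$$\alpha_f(R)\equiv\sup_{B\subset3R}\frac1{|B|}\int_B\Big|\frac{J_f}{(J_f)_B}-1\Big|\,dx,\qquad
\beta_f(R)\equiv\sup_{B\subset3R}\,\inf_{A}\frac{\sup_B|f-A|}{\diam f(B)},$$
and $\gamma_f(R)\equiv\min\{\alpha_f(R),\beta_f(R)\}$. Here $B$ runs over balls, $A$ runs over affine maps of $\rn$, and $(J_f)_B$ is the mean of $J_f$ on $B$. Note that $0\le\gamma_f\le\beta_f\le1$. Numbers similar to $\beta_f$, without the supremum over subballs, were studied by Azzam \cite{a16}.

\begin{defn}\label{d1.1}
A family $\{\delta_R\}_{R\in\cd}$ of nonnegative numbers is {\it Carleson} if $\sum_{R\subset S}\delta_R|R|\le C|S|$ for some $C$ and all $S\in\cd$. For $\sigma\in(0,\fz)$ and $q\in(0,\fz]$, the class $\cc(\sigma,q)$ consists of the families $\{\lambda_R\}_{R\in\cd}\subset[0,1]$ subject to the following:

(i) if $q>n/(n+\sigma)$, there is no further condition;

(ii) if $q=n/(n+\sigma)$, then $\{\exp(-c\lambda_R^{-q})\}_{R\in\cd}$ is Carleson for some $c>0$, the terms with $\lambda_R=0$ being zero;

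(iii) if $q<n/(n+\sigma)$, then $\{\lambda_R^r\}_{R\in\cd}$ is Carleson, where
\begin{equation}\label{e1.2}
\frac1r=\frac1q-1-\frac\sigma n.
\end{equation}
\end{defn}

\begin{thm}\label{t1.2}
Let $n\ge2$, $s\in(0,1)$ and $q\in(0,\fz]$. Let $f$ be a quasiconformal mapping of $\rn$ such that
\begin{equation}\label{e1.3}
\gamma_f\in\cc(s,q)\quad\text{and}\quad\beta_f\in\cc(s+1,q).
\end{equation}
Then $u\mapsto u\circ f$ is bounded on $\dot F^s_{n/s,\,q}(\rn)$. If $f$ is moreover bi-Lipschitz, then this operator is bounded on $\dot F^s_{p,\,q}(\rn)$ for all $p\in(1,\fz)$.
\end{thm}

In the range \eqref{e1.1}, condition \eqref{e1.3} is void and the statement is that of \cite{kyz}. Since $\cc(s,q)\subset\cc(s+1,q)$, the single condition $\beta_f\in\cc(s,q)$ implies \eqref{e1.3}. It holds for every $q>0$ when $f$ is a radial stretching; see Remark \ref{r3.1}.

We do not claim that \eqref{e1.3} is necessary for an individual mapping. However, both of its parts are exact in terms of moduli of continuity. By a {\it modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\fz)$ that vanishes precisely at $0$. Let $\Diff^\omega$ be the group of $C^1$ diffeomorphisms $f$ of $\rn$ that equal the identity outside a compact set and satisfy $|Df(x)-Df(y)|\le C_f\,\omega(|x-y|)$. These mappings are bi-Lipschitz, hence quasiconformal. We say that $\omega$ {\it satisfies $D(\sigma,q)$} if $q>n/(n+\sigma)$, or if
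$$q=\frac n{n+\sigma}\quad\text{and}\quad\limsup_{t\to0}\,[\omega(t)]^q\log\log\frac1t<\fz,$$
or if, with $r$ as in \eqref{e1.2},
$$q<\frac n{n+\sigma}\quad\text{and}\quad\int_0^1[\omega(t)]^r\,\frac{dt}t<\fz.$$

\begin{thm}\label{t1.3}
Let $n\ge2$, $s\in(0,1)$, $p\in(1,\fz)$, $q\in(0,\fz]$, and let $\omega$ be a modulus.

(i) $\dot F^s_{p,\,q}(\rn)$ is invariant under all $f\in\Diff^\omega$ if and only if $\omega$ satisfies $D(s,q)$.

(ii) $\dot F^s_{p,\,q}(\rn)$ is invariant under all volume-preserving $f\in\Diff^\omega$ if and only if $\omega$ satisfies $D(s+1,q)$.
\end{thm}

Any H\"older modulus therefore works for all $q>0$. In comparison, the diffeomorphism theorems of Triebel \cite[Chapter 4]{t92} and Scharf \cite{s13}, stated for inhomogeneous spaces, assume smoothness of an order that grows as $q\to0$. We also obtain the following consequences.

\begin{cor}\label{c1.1}
Let $n\ge2$, $s\in(0,1)$ and $q\in(0,\fz]$.

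(i) $\dot F^s_{n/s,\,q}(\rn)$ is invariant under all volume-preserving quasiconformal mappings if and only if $q>n/(n+s+1)$.

(ii) Let $p\in(n/(n+s),\fz)$. The identity $\dot M^s_{p,\,q}(\rn)=\dot F^s_{p,\,q}(\rn)$ of \cite{kyz} holds, with equivalent quasi-norms, only if $q>n/(n+s)$.
\end{cor}

The obstruction for small $q$ is that atoms must then have vanishing moments, and composition destroys them. In Section \ref{s2} we prove a dyadic inequality that sums the resulting low-frequency errors, and in Section \ref{s3} we derive Theorem \ref{t1.2} from it. In Section \ref{s4} we make these errors accumulate and prove Theorem \ref{t1.3} and Corollary \ref{c1.1}. The idea of placing sparse bumps on many scales, with logarithmic and doubly logarithmic losses, goes back to Christ and Seeger \cite{cs06}, who applied it to convolution operators, Peetre's maximal function and differences. Section \ref{s5} contains the proof of Theorem \ref{t1.1}.

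We close with notation. We write $A\ls B$ if $A\le CB$ with $C$ depending only on the fixed data, and $A\sim B$ if $A\ls B\ls A$. Dyadic cubes are half-open, and $\cd_k$ consists of those with side $2^{-k}$. A cube $Q$ has center $x_Q$ and side $\ell(Q)$, and $\lambda Q$ is the closed concentric cube of side $\lambda\ell(Q)$. The dyadic ancestor of $Q$ with side $2^N\ell(Q)$ is $Q^{(N)}$. Balls are open and $\bb\equiv B(0,1)$. We write $\|\cdot\|_p$ for the $L^p(\rn)$ quasi-norm, $p'$ for the conjugate exponent, $w_E$ for the mean of $w$ on $E$, and $\cm$ for the uncentered maximal operator over cubes.

\section{Atoms and a Carleson-type inequality}\label{s2}

This section collects the facts on $\dot F^s_{p,\,q}\equiv\dot F^s_{p,\,q}(\rn)$ that we use, and proves the dyadic inequality behind Theorem \ref{t1.2}, which is Lemma \ref{l2.2}.

Fix a real radial Schwartz function $\vz$ such that $\widehat\vz(\xi)\equiv\int\vz(x)e^{-ix\cdot\xi}\,dx$ is supported in $\{1/2\le|\xi|\le2\}$ and equals $1$ on $\{3/5\le|\xi|\le5/3\}$. Put $\vz_j\equiv2^{jn}\vz(2^j\cdot)$.

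\begin{defn}\label{d2.1}
For $s\in\rr$ and $p,\,q\in(0,\fz]$, the space $\dot F^s_{p,\,q}$ consists of the tempered distributions $u$, modulo polynomials, for which the quasi-norm
\begin{align*}
\|u\|_{\dot F^s_{p,\,q}}&\equiv\Big\|\Big(\sum_{j\in\zz}[2^{js}|\vz_j*u|]^q\Big)^{1/q}\Big\|_p\qquad(p<\fz),\\
\|u\|_{\dot F^s_{\fz,\,q}}&\equiv\sup_{x\in\rn,\,l\in\zz}\Big(\frac1{|B(x,2^{-l})|}\int_{B(x,2^{-l})}\sum_{j\ge l}[2^{js}|\vz_j*u|]^q\,dy\Big)^{1/q}
\end{align*}
is finite. Suprema are taken when $q=\fz$.
\end{defn}

These spaces increase with $q$, with continuous embeddings, also when $p=\fz$; see \cite[Section 5]{fj90}. The quasi-norms are translation invariant, and
\begin{equation}\label{e2.1}
\|u(2^i\cdot)\|_{\dot F^s_{p,\,q}}=2^{i(s-n/p)}\|u\|_{\dot F^s_{p,\,q}},\qquad i\in\zz.
\end{equation}

For $p<\fz$, the quasi-norm of a function $u$ in $\dot M^s_{p,\,q}$ is the infimum of $\|(\sum_kg_k^q)^{1/q}\|_p$ over all sequences $g_k\ge0$ such that, for $x,\,y$ outside a null set,
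$$|u(x)-u(y)|\le|x-y|^s[g_k(x)+g_k(y)]\quad\text{if }\ 2^{-k-1}\le|x-y|<2^{-k}.$$
Every bi-Lipschitz mapping $f$ leaves $\dot M^s_{p,\,q}$ invariant, because the sequence $C\sum_{|i|\le m}g_{k+i}\circ f$ is admissible for $u\circ f$ when $C$ and $m$ are large.

\begin{prop}[{\cite[Theorems 1.1 and 1.2]{kyz}}]\label{p2.1}
Assume \eqref{e1.1}. Then $\dot F^s_{n/s,\,q}$ is quasiconformally invariant. Moreover, for $p\in(n/(n+s),\fz)$ we have $\dot F^s_{p,\,q}=\dot M^s_{p,\,q}$, so that $\dot F^s_{p,\,q}$ is bi-Lipschitz invariant.
\end{prop}

For these $s$ and $p$ and any $q$, we identify $u\in\dot F^s_{p,\,q}\subset\dot F^s_{p,\,\fz}$ with its representative in $\dot M^s_{p,\,\fz}$, which is a function defined up to a constant.

An {\it $L$-atom for $Q\in\cd$} is a smooth function $a$ supported in $3Q$ such that $|a|\le1$, $|\nabla a|\le1/\ell(Q)$ and $\int x^\iota a(x)\,dx=0$ for all multi-indices with $|\iota|\le L$. For $t=\{t_Q\}_{Q\in\cd}$, put
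$$\|t\|_{p,q}\equiv\Big\|\Big(\sum_{Q\in\cd}|t_Q|^q\chi_Q\Big)^{1/q}\Big\|_p.$$

\begin{prop}[{\cite[Theorem 4.1]{fj90}}]\label{p2.2}
Let $s\in(0,1)$, $p,\,q\in(0,\fz)$, and let $L\ge n/\min\{1,p,q\}$ be an integer. If $a_Q$ is an $L$-atom for each $Q\in\cd$ and $\|t\|_{p,q}<\fz$, then $u=\sum_Qt_Q\ell(Q)^sa_Q$ converges in $\dot F^s_{p,\,q}$ and $\|u\|_{\dot F^s_{p,\,q}}\ls\|t\|_{p,q}$. Every $u\in\dot F^s_{p,\,q}$ has such an expansion with $\|t\|_{p,q}\ls\|u\|_{\dot F^s_{p,\,q}}$.
\end{prop}

We will use a standard duality argument several times.

\begin{lem}\label{l2.1}
Let $\tau\in(1,\fz)$ and $\theta\in[1,\tau')$. Let $G_i,\,H_i$ be countably many nonnegative measurable functions such that $\int G_iw\le\int H_i[\cm(w^\theta)]^{1/\theta}$ for all $i$ and all measurable $w\ge0$. Then $\|\sum_iG_i\|_\tau\le C(n,\tau,\theta)\|\sum_iH_i\|_\tau$.
\end{lem}

\begin{proof}
Sum over $i$, apply H\"older's inequality and the boundedness of $\cm$ on $L^{\tau'/\theta}$, and take the supremum over $\|w\|_{\tau'}=1$.
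\end{proof}

\begin{lem}\label{l2.2}
Let $0<q<1<p<\fz$ and $\sigma>0$. Let $\{\lambda_R\}\in\cc(\sigma,q)$ satisfy $\lambda_P\le\lambda_R$ whenever $P\subset R$. For nonnegative numbers $t_P$, set
$$d_R\equiv\sum_{P\in\cd,\,P\subset R}\lambda_P\Big[\frac{\ell(P)}{\ell(R)}\Big]^{n+\sigma}t_P,\qquad R\in\cd.$$
Then $\|d\|_{p,q}\le C\|t\|_{p,q}$, with $C$ independent of $t$.
\end{lem}

\begin{proof}
In cases (i), (ii) and (iii) of Definition \ref{d1.1}, let $\delta_P$ be $0$, $\exp(-c\lambda_P^{-q})$ and $\lambda_P^r$, respectively. Then $\{\delta_P\}$ is Carleson, and $\delta_P\le\delta_R$ if $P\subset R$. We may assume that $t_P=0$ whenever $\lambda_P=0$, and omit these $P$. For the others, let $N_P$ be the least integer $N\ge0$ with $2^{-nN}\le\delta_P$, and let $N_P\equiv\fz$ in case (i). We claim that
\begin{equation}\label{e2.2}
\lambda_P^q\sum_{0\le N<N_P}2^{N[n-(n+\sigma)q]}\ls1
\quad\text{and}\quad
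\lambda_P2^{-\sigma N_P}\le\delta_P^{1/q-1}.
\end{equation}
In case (i) the series converges, and both sides of the second inequality are zero. In case (ii) the sum equals $N_P\ls\lambda_P^{-q}$, and $\sigma/n=1/q-1$. In case (iii) we have $n-(n+\sigma)q=nq/r$, so the sum is $\ls\delta_P^{-q/r}=\lambda_P^{-q}$, and $\lambda_P\delta_P^{\sigma/n}=\delta_P^{1/q-1}$ by \eqref{e1.2}. Hence \eqref{e2.2} holds.

Write $R=P^{(N)}$ in the definition of $d_R$, and let $d'_R$ be the sum of the terms with $N<N_P$. The second inequality in \eqref{e2.2} and the monotonicity of $\delta$ give
\begin{equation}\label{e2.3}
d_R\le d'_R+\sum_{m\ge0}2^{-m\sigma}\delta_R^{1/q-1}e^m_R,
\qquad e^m_R\equiv\sum_{P:\ P^{(N_P+m)}=R}\frac{|P|}{|R|}\,t_P,
\end{equation}
where $e_R^m=0$ in case (i). Since $q<1$,
$$\sum_R(d'_R)^q\chi_R\le\sum_Pt_P^q\lambda_P^q\sum_{0\le N<N_P}2^{-N(n+\sigma)q}\chi_{P^{(N)}}.$$
Now $\int_{P^{(N)}}w\le2^{nN}\int_P\cm w$ for all $w\ge0$. Thus \eqref{e2.2} and Lemma \ref{l2.1}, with $\tau=p/q$ and $\theta=1$, yield $\|d'\|_{p,q}\ls\|t\|_{p,q}$. With $\tau=p$ the same argument gives, uniformly in $m$,
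\begin{equation}\label{e2.4}
\|e^m\|_{p,1}=\Big\|\sum_{P:\ N_P<\fz}t_P2^{-n(N_P+m)}\chi_{P^{(N_P+m)}}\Big\|_p\ls\|t\|_{p,1}\le\|t\|_{p,q}.
\end{equation}

Next we show that every nonnegative family $e$ satisfies
\begin{equation}\label{e2.5}
\|\{\delta_R^{1/q-1}e_R\}\|_{p,q}\ls\|e\|_{p,1}.
\end{equation}
This is a dyadic form of the product inequality for tent spaces; compare \cite{cv00}. Let $\kappa\equiv(p/q)'$ and let $w\ge0$ with $\|w\|_\kappa=1$. For each $h>0$, the maximal dyadic cubes $R$ with $w_R>h$ are disjoint and lie in $\{\cm w>h\}$. So $\sum_{w_R>h}\delta_R|R|\ls|\{\cm w>h\}|$, and integration in $h$ gives $\sum_R\delta_R|R|w_R^\kappa\ls\|\cm w\|_\kappa^\kappa\ls1$. Since $\kappa(1-q)+\kappa q/p'=1$, H\"older's inequality shows that
\begin{align*}
\sum_R\delta_R^{1-q}e_R^q|R|w_R
&\le\Big(\sum_R\delta_R|R|w_R^\kappa\Big)^{1-q}\Big(\sum_Re_R|R|w_R^{\kappa/p'}\Big)^q\\
&\ls\Big(\int\sum_Re_R\chi_R\,(\cm w)^{\kappa/p'}\,dx\Big)^q\ls\|e\|_{p,1}^q.
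\end{align*}
Taking the supremum over $w$ proves \eqref{e2.5}.

Finally, $\|\cdot\|_{p,q}^q$ is subadditive and $\sum_m2^{-m\sigma q}<\fz$. Hence \eqref{e2.3}, \eqref{e2.4} and \eqref{e2.5} imply Lemma \ref{l2.2}.
\end{proof}

\section{Quasiconformal mappings and small values of $q$}\label{s3}

Here we prove Theorem \ref{t1.2}. By Proposition \ref{p2.1} we may assume that $q\le n/(n+s)$, so $q<1$. Throughout the section $s\in(0,1)$ and $f$ is quasiconformal, and either $p=n/s$, or $f$ is bi-Lipschitz and $p\in(1,\fz)$. Constants may depend on $f$. Fix an integer $L\ge n/q$.

We need three classical properties of $f$; see \cite{v71,h01} for the first two and \cite{g73} for the third.

\begin{prop}\label{p3.1}
(i) There is a constant $H$ such that $|f(x)-f(z)|\le H|f(y)-f(z)|$ whenever $|x-z|\le2|y-z|$.

(ii) $\int(u\circ f)J_f\,dx=\int u\,dy$ for every nonnegative or integrable Borel function $u$.

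(iii) There is $\mu>1$ such that $[(J_f^\mu)_B]^{1/\mu}\ls(J_f)_B$ for all balls $B$.
\end{prop}

We may assume that $n\mu>sp$. This is automatic when $p=n/s$, and every $\mu$ is allowed when $f$ is bi-Lipschitz.

For $Q\in\cd$, let $z_Q\equiv f^{-1}(x_Q)$, and let $k(Q)$ be the largest integer $k$ with $f^{-1}(5Q)\subset B(z_Q,2^{-k})$. Put $B_Q\equiv B(z_Q,2^{-k(Q)})$, and let $P(Q)\in\cd_{k(Q)}$ be the cube containing $z_Q$. Then $B_Q\subset3P(Q)$. By maximality, some $y\in f^{-1}(5Q)$ satisfies $|y-z_Q|\ge2^{-k(Q)-1}$. Hence Proposition \ref{p3.1} gives
\begin{equation}\label{e3.1}
\diam f(B_Q)\sim\ell(Q)\quad\text{and}\quad[(J_f^\mu)_{B_Q}]^{1/\mu}\ls\frac{|Q|}{|B_Q|}.
\end{equation}

The first lemma transfers coefficients from $Q$ to $P(Q)$. It is a variant of the invariance of sequence spaces in \cite[Section 5]{bss}; we include a proof.

\begin{lem}\label{l3.1}
Given $t=\{t_Q\}$, let $\widetilde t_Q\equiv|t_Q|\,[\ell(Q)/\ell(P(Q))]^s$. Then
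$$\Big\|\sum_Q(\widetilde t_Q)^q\chi_{P(Q)}\Big\|_{p/q}\ls\|t\|_{p,q}^q.$$
\end{lem}

\begin{proof}
Let $E_Q\equiv\{x\in f^{-1}(Q):J_f(x)\ge|Q|/(2|B_Q|)\}$. The integral of $J_f$ over $f^{-1}(Q)$ is $|Q|$, and its integral over $f^{-1}(Q)\setminus E_Q$ is at most $|Q|/2$. By H\"older's inequality and \eqref{e3.1},
$$\frac{|Q|}2\le\int_{E_Q}J_f\,dx\ls\Big(\frac{|E_Q|}{|B_Q|}\Big)^{1-1/\mu}|Q|.$$
So $|E_Q|\gs|P(Q)|$. Since $E_Q\subset3P(Q)$, it follows that $\int_{P(Q)}w\ls\int_{E_Q}\cm w$ for all $w\ge0$.

On $E_Q$ we have $[\ell(Q)/\ell(P(Q))]^s\ls J_f^{1/p}$. If $p=n/s$ this follows from the definition of $E_Q$, and if $f$ is bi-Lipschitz both sides are comparable to $1$. By Lemma \ref{l2.1} and Proposition \ref{p3.1}(ii), the quantity to be estimated is therefore at most a constant times
$$\Big\|\sum_Q(\widetilde t_Q)^q\chi_{E_Q}\Big\|_{p/q}\ls\Big\|J_f^{q/p}\sum_Q|t_Q|^q\,\chi_Q\circ f\Big\|_{p/q}=\|t\|_{p,q}^q.\qedhere$$
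\end{proof}

In the next two lemmas, $a$ is an $L$-atom for $Q$, $b\equiv a\circ f$, $k\equiv k(Q)$ and $P\equiv P(Q)$. Thus $|b|\le1$ and $b$ is supported in $B_Q$. For $R\in\cd$, put $\Phi_R(x)\equiv(1+|x-x_R|/\ell(R))^{-(n+1)/q}$. A decomposition into annuli shows that
\begin{equation}\label{e3.2}
\int\Phi_R^q\,w\,dx\ls\int_R\cm w\,dx\qquad\text{for all }w\ge0.
\end{equation}

\begin{lem}\label{l3.2}
For all integers $N\ge0$,
$$|\vz_{k-N}*b|\ls2^{-nN}\big[\gamma_f(P)+2^{-N}\beta_f(P)+2^{-N(L+1)}\big]\Phi_{P^{(N)}}.$$
\end{lem}

\begin{proof}
Consider the normalized moments $m_\iota\equiv2^{k(n+|\iota|)}\int(y-z_Q)^\iota b(y)\,dy$. We claim that
\begin{equation}\label{e3.3}
|m_0|\ls\gamma_f(P)\quad\text{and}\quad|m_\iota|\ls\beta_f(P)\quad\text{for }|\iota|\le L.
\end{equation}

Let $A$ be affine and $\ez\equiv\sup_{B_Q}|f-A|/\ell(Q)$. We show that $|m_\iota|\ls\ez$ for $|\iota|\le L$. This is trivial if $\ez\ge1$, so let $\ez<1$. Then $A(z_Q)\in3Q$. Also $A(\partial B_Q)$ misses $3Q$, because $f(\partial B_Q)$ misses $5Q$. The convex set $A^{-1}(3Q)$ is therefore contained in $B_Q$. As it is nonempty and bounded, $A$ is invertible. So $a\circ A$ is supported in $B_Q$ and its moments of order at most $L$ vanish. Since $|b-a\circ A|\le\ez$ on $B_Q$, we get $|m_\iota|\ls\ez$. Taking the infimum over $A$, and using \eqref{e3.1} and $B_Q\subset3P$, we obtain the second inequality in \eqref{e3.3}.

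Moreover, $\int bJ_f=\int a=0$, so
$$\Big|\int b\,dy\Big|=\Big|\int_{B_Q}b\,\Big[1-\frac{J_f}{(J_f)_{B_Q}}\Big]\,dy\Big|\le\alpha_f(P)|B_Q|.$$
Together with $|m_0|\ls\beta_f(P)$, this gives the first inequality in \eqref{e3.3}.

Now expand $y\mapsto\vz_{k-N}(x-y)$ about $z_Q$ to order $L$. On $B_Q$, its derivatives of order $i\le L+1$ are bounded by $C2^{(k-N)(n+i)}\Phi_{P^{(N)}}(x)$. Integration against $b$ yields
$$|\vz_{k-N}*b(x)|\ls\Big[\sum_{|\iota|\le L}2^{-N(n+|\iota|)}|m_\iota|+2^{-N(n+L+1)}\Big]\Phi_{P^{(N)}}(x),$$
and Lemma \ref{l3.2} follows from \eqref{e3.3}.
\end{proof}

\begin{lem}\label{l3.3}
There is $\theta\in(1,(p/q)')$, independent of $a$ and $Q$, such that for all $w\ge0$,
$$\int\sum_{j>k}[2^{(j-k)s}|\vz_j*b|]^q\,w\,dx\ls\int_P[\cm(w^\theta)]^{1/\theta}\,dx.$$
\end{lem}

\begin{proof}
Choose $\rho$ with $\max\{p,n\mu\}<\rho<n\mu/s$, and let $\theta\equiv(\rho/q)'$. By the chain rule, $|\nabla b|\ls\ell(Q)^{-1}J_f^{1/n}\chi_{B_Q}$. So \eqref{e3.1} gives $\|\nabla b\|_{n\mu}\ls2^k|P|^{1/(n\mu)}$. Since $\int\vz=0$, we have $\|\vz_j*b\|_{n\mu}\ls2^{-j}\|\nabla b\|_{n\mu}$. Interpolating with $\|\vz_j*b\|_\fz\ls1$, we get
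$$\|\vz_j*b\|_\rho\ls2^{(k-j)n\mu/\rho}|P|^{1/\rho}.$$
By H\"older's inequality,
$$\int_{5P}|\vz_j*b|^qw\,dx\ls2^{(k-j)qn\mu/\rho}\,|P|\inf_P[\cm(w^\theta)]^{1/\theta}.$$
Outside $5P$, the decay of $\vz$ gives, for $j>k$,
$$|\vz_j*b|\ls2^{(j-k)[n-(n+1)/q]}\Phi_P\le2^{k-j}\Phi_P,$$
and \eqref{e3.2} applies. Because $s<n\mu/\rho<1$, both bounds can be multiplied by $2^{(j-k)sq}$ and summed over $j>k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
First let $u=\sum_Qt_Q\ell(Q)^sa_Q$ be a finite sum, where the $a_Q$ are $L$-atoms, and put $b_Q\equiv a_Q\circ f$. Then
$$2^{js}|\vz_j*(u\circ f)|\le\sum_Q\widetilde t_Q2^{(j-k(Q))s}|\vz_j*b_Q|=U_j+V_j,$$
where $U_j$ collects the terms with $k(Q)<j$ and $V_j$ the others. Since $q<1$, Lemmas \ref{l3.3}, \ref{l2.1} and \ref{l3.1} give
$$\Big\|\sum_jU_j^q\Big\|_{p/q}\ls\Big\|\sum_Q(\widetilde t_Q)^q\chi_{P(Q)}\Big\|_{p/q}\ls\|t\|_{p,q}^q.$$

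Let $T_P\equiv\sum_{Q:\,P(Q)=P}\widetilde t_Q$. By Lemma \ref{l3.1} and $q<1$, we have $\|T\|_{p,q}\ls\|t\|_{p,q}$. By Lemma \ref{l3.2}, $V_j\ls\sum_{R\in\cd_j}d_R\Phi_R$, where
$$d_R\equiv\sum_{P\subset R}\Big[\frac{\ell(P)}{\ell(R)}\Big]^{n+s}\Big\{\gamma_f(P)+\beta_f(P)\frac{\ell(P)}{\ell(R)}+\Big[\frac{\ell(P)}{\ell(R)}\Big]^{L+1}\Big\}T_P.$$
The families $\gamma_f$ and $\beta_f$ increase with the cube, since $P\subset R$ implies $3P\subset3R$. The constant family $1$ belongs to $\cc(s+L+1,q)$, since $L\ge n/q$. Thus \eqref{e1.3} and three applications of Lemma \ref{l2.2} give $\|d\|_{p,q}\ls\|T\|_{p,q}$. By \eqref{e3.2} and Lemma \ref{l2.1},
$$\Big\|\sum_jV_j^q\Big\|_{p/q}\ls\Big\|\sum_Rd_R^q\Phi_R^q\Big\|_{p/q}\ls\|d\|_{p,q}^q\ls\|t\|_{p,q}^q.$$
Hence $\|u\circ f\|_{\dot F^s_{p,\,q}}\ls\|t\|_{p,q}$.

For general $u\in\dot F^s_{p,\,q}$, let $u_i$ be the partial sums of the expansion in Proposition \ref{p2.2}. Then $\|u_i\circ f\|_{\dot F^s_{p,\,q}}\ls\|u\|_{\dot F^s_{p,\,q}}$, and $u_i\to u$ in $\dot F^s_{p,\,q}\subset\dot F^s_{p,\,2}$. By Proposition \ref{p2.1}, $u_i\circ f\to u\circ f$ in $\dot F^s_{p,\,2}$. So, along a subsequence, $\vz_j*(u_i\circ f)\to\vz_j*(u\circ f)$ almost everywhere for every $j$. Fatou's lemma now gives $\|u\circ f\|_{\dot F^s_{p,\,q}}\ls\|u\|_{\dot F^s_{p,\,q}}$, and Theorem \ref{t1.2} is proved.
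\end{proof}

\begin{rem}\label{r3.1}
Let $f(x)=x|x|^c$ with $c>-1$. By Taylor's formula, $\beta_f(R)\ls\ell(R)/|x_R|$ when $|x_R|\ge10n\ell(R)$. For each $r>0$, the sum of $\beta_f(R)^r\chi_R$ over these cubes is a bounded function. Each $\cd_k$ contains only a bounded number of other cubes. Hence $\beta_f^r$ is Carleson for all $r>0$. The inverse of $f$ has the same form, so $\dot F^s_{n/s,\,q}$ is invariant under $f$ for all $s\in(0,1)$ and $q\in(0,\fz]$.
\end{rem}

\section{Diffeomorphisms with a given modulus of continuity}\label{s4}

The necessity statements in Theorem \ref{t1.3} and Corollary \ref{c1.1} all come from the following construction.

\begin{thm}\label{t4.1}
Let $s\in(0,1)$, $\nu\in\{0,1\}$, $\sigma\equiv s+\nu$, $0<q\le n/(n+\sigma)$ and $p\in[q,\fz)$. Let $\omega$ be a modulus that fails $D(\sigma,q)$. Then there are $f\in\Diff^\omega$, volume-preserving if $\nu=1$, and nonzero $u_i\in C_c^\fz(\rn)\cap\dot F^s_{p,\,q}$ such that
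$$\|u_i\circ f\|_{\dot F^s_{p,\,q}}\big/\|u_i\|_{\dot F^s_{p,\,q}}\to\fz.$$
Moreover, $\|Df-\mathrm{Id}\|_\fz$ can be taken arbitrarily small.
\end{thm}

We keep these assumptions in the next two lemmas. The first one selects the cubes on which $f$ will differ from the identity.

\begin{lem}\label{l4.1}
Let $N_0\in\nn$, $\ez_0>0$ and $T>0$. There are finite families $\cf$ and $\crr$ of dyadic subcubes of $[0,1)^n$, numbers $\ez_P$ for $P\in\cf$, and cubes $P_R\in\cf$ for $R\in\crr$, with the following properties. The cubes of $\cf$ are disjoint, $0<\ez_P\le\min\{\ez_0,\omega(\ell(P))\}$, $P_R\subset R$, $\ell(P_R)\le2^{-N_0}\ell(R)$, and
$$\Sigma\equiv\sum_{R\in\crr}|R|\,\ez_{P_R}^q\Big[\frac{\ell(P_R)}{\ell(R)}\Big]^{(n+\sigma)q}\ge T.$$
\end{lem}

\begin{proof}
Suppose that a finite set $I\subset\nn$ and integers $N_k$, $k\in I$, satisfy
\begin{equation}\label{e4.1}
N_0\le N_k\le k\quad\text{and}\quad\sum_{k\in I}2^{-nN_k}\le\frac12.
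\end{equation}
We choose families $\cf_k\subset\cd_k$ for $k\in I$ in increasing order. Let $U$ be the union of the cubes chosen before step $k$; it is a union of cubes of $\cd_k$. In each cube of $\cd_{k-N_k}$ that lies in $[0,1)^n$ and is not contained in $U$, choose one cube of $\cd_k$ disjoint from $U$. These cubes form $\cf_k$. Their total measure is at most $2^{-nN_k}$, so $|U|\le1/2$ at every step. Hence the cubes of $\cf\equiv\bigcup_k\cf_k$ are disjoint, the ancestors $P^{(N_k)}$ of the cubes $P\in\cf_k$ are distinct, and
\begin{equation}\label{e4.2}
\sum_{P\in\cf_k}|P^{(N_k)}|\ge\frac12.
\end{equation}

{\it Case (i) $q=n/(n+\sigma)$.} For large $N$, take $I\equiv\{(N+1)i:1\le i\le2^{nN-1}\}$ and $N_k\equiv N$, so that \eqref{e4.1} holds. Put $\tau_N\equiv2^{-(N+1)2^{nN-1}}$ and $\ez_P\equiv\omega(\tau_N)$. The cubes $R=P^{(m)}$ with $P\in\cf$ and $N_0\le m\le N$ are distinct, because the side of $R$ determines $k$ and $m$. Let them form $\crr$, with $P_R\equiv P$. The term of $\Sigma$ belonging to $R$ equals $\ez_P^q|P|$, and $\sum_{P\in\cf}|P|\ge1/4$ by \eqref{e4.2}. Thus
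$$\Sigma\ge\tfrac14(N-N_0)[\omega(\tau_N)]^q.$$
For $t\in[\tau_{N+1},\tau_N]$ we have $[\omega(t)]^q\log\log(1/t)\ls N[\omega(\tau_N)]^q$. Since $D(\sigma,q)$ fails, there are arbitrarily large $N$ with $\Sigma\ge T$. We choose one with $\omega(\tau_N)\le\ez_0$.

{\it Case (ii) $q<n/(n+\sigma)$.} Now $\sum_{k\ge1}[\omega(2^{-k})]^r=\fz$. By monotonicity, the numbers
$$A_m\equiv\min\big\{1,\,4^m[\omega(2^{-2\cdot4^m})]^r\big\}$$
have a divergent sum, and this remains so after we delete those with $A_m<2^{-m}$. Given $H\ge1$ and $m_0\in\nn$, we can therefore find a finite set $Z$ of integers $m\ge m_0$ with $A_m\ge2^{-m}$ and $H\le\sum_{m\in Z}A_m\le2H$.

Let $I$ consist of the integers $k\in[4^m,2\cdot4^m)$ with $m\in Z$. For such $k$, put $\ez_k\equiv(4^{-m}A_m)^{1/r}\le\omega(2^{-k})$, and let $N_k$ be the least integer with $2^{-nN_k}\le\ez_k^r/(4H)$. Then $N_k$ depends only on $m$, and
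$$\sum_{k\in I}\ez_k^r=\sum_{m\in Z}A_m,\qquad4^m\le2^{nN_k}\le2^{n+2}H8^m.$$
If $m_0$ is large in terms of $H$, $N_0$ and $\ez_0$, then $\ez_k\le\ez_0$ and $N_0\le N_k\le4^m/2$. In particular \eqref{e4.1} holds. Also $k-N_k\in[4^m/2,2\cdot4^m)$, so the map $k\mapsto k-N_k$ is injective on $I$.

For $P\in\cf_k$, put $\ez_P\equiv\ez_k$. Let $\crr$ consist of the distinct cubes $R=P^{(N_k)}$, with $P_R\equiv P$. By \eqref{e4.2} and the identity $(n+\sigma)q=n(1-q/r)$,
$$\Sigma\ge\frac12\sum_{k\in I}\ez_k^q2^{-nN_k(1-q/r)}\gs H^{q/r-1}\sum_{k\in I}\ez_k^r\ge H^{q/r}.$$
A large $H$ gives $\Sigma\ge T$.
\end{proof}

We now describe the building block. Fix a nonzero real $\zeta\in C_c^\fz((0,1)^n)$ and an integer $L\ge n/q$. Put $a\equiv\Delta^L\partial_2\zeta$, which is a multiple of an $L$-atom for $[0,1)^n$. Let $F_\ez$ be the time-$\ez$ flow of the vector field
$$V\equiv(0,\zeta,0,\dots,0)\ \text{ if }\nu=0,\qquad V\equiv(\partial_2\zeta,-\partial_1\zeta,0,\dots,0)\ \text{ if }\nu=1.$$
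Then $F_\ez$ is a smooth diffeomorphism equal to the identity off the support of $\zeta$, and $\|F_\ez-\mathrm{id}\|_{C^2}\ls\ez$ for $\ez\in(0,1]$. It preserves volume if $\nu=1$. Put $h_\ez\equiv(a\circ F_\ez-a)/\ez$. For a dyadic cube $P=y_P+\ell(P)[0,1)^n$, let $\pi_P(x)\equiv(x-y_P)/\ell(P)$.

\begin{lem}\label{l4.2}
There are a ball $B_0$, $N_0\in\nn$ and $c,\,\ez_0\in(0,1)$ such that, for all $j\in\zz$, $N\ge N_0$, $P\in\cd_{j+N}$ and $\ez\in(0,\ez_0]$,
$$|\vz_j*(h_\ez\circ\pi_P)|\ge c\,2^{-N(n+\nu)}\quad\text{on }\ y_P+2^{-j}B_0.$$
\end{lem}

\begin{proof}
The functions $h_\ez$ are supported in $(0,1)^n$ and converge uniformly to $h_0\equiv V\cdot\nabla a$ as $\ez\to0$. By Plancherel's theorem, $\int a\,\partial_2\zeta\ne0$. If $\nu=0$, then $\int h_0=-\int a\,\partial_2\zeta\ne0$. If $\nu=1$, then $\int h_\ez=0$ for all $\ez$, and $\int y_1h_0(y)\,dy=-\int a\,\partial_2\zeta\ne0$. A change of variables gives
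$$2^{N(n+\nu)}\,\vz_j*(h_\ez\circ\pi_P)(y_P+2^{-j}z)=2^{N\nu}\int\vz(z-2^{-N}y)h_\ez(y)\,dy.$$
As $N\to\fz$ and $\ez\to0$, the right-hand side converges uniformly in $z$, by Taylor's formula. The limit is $\vz(z)\int h_0$ if $\nu=0$, and $-\nabla\vz(z)\cdot\int yh_0(y)\,dy$ if $\nu=1$. In both cases it is continuous and not identically zero. Take for $B_0$ a ball on which it is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
Take $N_0$ and $\ez_0$ from Lemma \ref{l4.2}; we are free to decrease $\ez_0$. Given $T$, apply Lemma \ref{l4.1}. Define
\begin{equation}\label{e4.3}
g\equiv\pi_P^{-1}\circ F_{\ez_P}\circ\pi_P\ \text{ on each }P\in\cf,\qquad g\equiv\mathrm{id}\ \text{ elsewhere}.
\end{equation}
Let $\xi_P$ be independent random signs, and let $u\equiv\sum_{P\in\cf}\xi_P\ell(P)^s\,a\circ\pi_P$. Since the cubes of $\cf$ are disjoint and lie in $[0,1)^n$, Proposition \ref{p2.2} gives $\|u\|_{\dot F^s_{p,\,q}}\ls1$ for every choice of signs. Moreover,
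$$v\equiv u\circ g-u=\sum_{P\in\cf}\xi_P\ez_P\ell(P)^s\,h_{\ez_P}\circ\pi_P.$$

For any numbers $z_P$ we have $\mathbb E|\sum_P\xi_Pz_P|^q\ge\frac12\max_P|z_P|^q$. Indeed, of two sums that differ only in the sign of $z_P$, at least one has modulus at least $|z_P|$. Hence, by Lemma \ref{l4.2}, for every $R\in\crr\cap\cd_j$,
$$\mathbb E\,[2^{js}|\vz_j*v|]^q\gs\ez_{P_R}^q\Big[\frac{\ell(P_R)}{\ell(R)}\Big]^{(n+\sigma)q}\quad\text{on }\ y_{P_R}+2^{-j}B_0.$$
This ball has measure comparable to $|R|$ and lies in a fixed dilate of $R$. So for each $j$ these balls have bounded overlap, and all of them lie in a fixed bounded set $\Omega$. Since $p\ge q$, H\"older's inequality on $\Omega$ yields
$$\mathbb E\,\|v\|_{\dot F^s_{p,\,q}}^q\gs\sum_j\int_\Omega\mathbb E\,[2^{js}|\vz_j*v|]^q\,dx\gs\Sigma\ge T.$$
Thus, for some choice of signs,
\begin{equation}\label{e4.4}
\|u\circ g\|^q_{\dot F^s_{p,\,q}}\ge(c'T-1)\|u\|^q_{\dot F^s_{p,\,q}},
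\end{equation}
where $c'>0$ depends neither on $T$ nor on $\omega$.

For each $i\in\nn$, carry out this construction with $T=i$ and with the modulus $\omega(2^{-i}\cdot)$, which also fails $D(\sigma,q)$. Transport the mapping and the function to the cube $S_i\equiv[2^{-i},2^{1-i})^n$ by means of $\pi_{S_i}$. The cubes $S_i$ are disjoint, so we obtain one bijection $f$ of $\rn$, equal to the identity off $\bigcup_iS_i$, and functions $u_i$ supported in $S_i$. By \eqref{e4.4}, \eqref{e2.1} and translation invariance, $\|u_i\circ f\|_{\dot F^s_{p,\,q}}/\|u_i\|_{\dot F^s_{p,\,q}}\to\fz$.

It remains to check the regularity of $f$. It has the form \eqref{e4.3} for a countable disjoint family of cubes whose sides tend to zero, and $\ez_P\le\min\{\ez_0,\omega(\ell(P))\}$. So $f-\mathrm{id}=\sum_PG_P$, where $G_P$ is smooth, is supported in the interior of $P$, and satisfies $|DG_P|\ls\ez_P$ and $|D^2G_P|\ls\ez_P/\ell(P)$. The series converges in $C^1$, and $\|Df-\mathrm{Id}\|_\fz\ls\ez_0$. By the concavity of $\omega$,
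$$|DG_P(x)-DG_P(y)|\ls\omega(\ell(P))\min\{1,|x-y|/\ell(P)\}\le\omega(|x-y|).$$
For given $x$ and $y$, at most two of these differences are nonzero. Hence $f\in\Diff^\omega$ when $\ez_0$ is small. If $\nu=1$, then $J_f=1$ everywhere. Theorem \ref{t4.1} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Necessity is Theorem \ref{t4.1}, with $\nu=0$ for (i) and $\nu=1$ for (ii).

For sufficiency, let $f\in\Diff^\omega$ and let $\omega$ satisfy $D(\sigma,q)$. We check that $\beta_f\in\cc(\sigma,q)$, and may assume that $q\le n/(n+\sigma)$. For each $k\le0$, only a bounded number of cubes of $\cd_k$ have $\beta_f(R)\ne0$. So these generations contribute at most $C|S|$ to the Carleson sum over $S$. For $R\in\cd_k$ with $k\ge1$, Taylor's formula and the bi-Lipschitz property give $\beta_f(R)\le C\omega(2^{-k})$. These generations therefore contribute at most $|S|$ times
$$\sum_{k\ge1}[C\omega(2^{-k})]^r\qquad\text{or}\qquad\sum_{k\ge1}\exp\big(-c[C\omega(2^{-k})]^{-q}\big),$$
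according as $q<n/(n+\sigma)$ or $q=n/(n+\sigma)$. The first series converges by $D(\sigma,q)$. In the second case $[\omega(2^{-k})]^{-q}\gs\log k$, so the series converges when $c$ is large.

With $\sigma=s$, this gives \eqref{e1.3} in the situation of (i). In (ii) we have $\gamma_f=0$, and $\sigma=s+1$ gives \eqref{e1.3}. Applying Theorem \ref{t1.2} to $f$ and to $f^{-1}\in\Diff^\omega$ ends the proof.
\end{proof}

\begin{rem}\label{r4.1}
There are moduli with $\omega(t)\ge1/\log\log\log(1/t)$ for small $t$; take a least concave majorant. Such a modulus fails $D(\sigma,q)$ whenever $q\le n/(n+\sigma)$. So Theorem \ref{t4.1} gives a $C^1$ counterexample for every such $q$, with dilatation as close to $1$ as we wish.
\end{rem}

\begin{proof}[Proof of Corollary \ref{c1.1}]
If $f$ preserves volume, then $\gamma_f=\gamma_{f^{-1}}=0$. So \eqref{e1.3} holds for $f$ and $f^{-1}$ when $q>n/(n+s+1)$, and Theorem \ref{t1.2} gives invariance. For the other $q$, use Remark \ref{r4.1} with $\nu=1$. This proves (i). If $q\le n/(n+s)<p<\fz$, then $\dot F^s_{p,\,q}$ is not bi-Lipschitz invariant, by Remark \ref{r4.1} with $\nu=0$, whereas $\dot M^s_{p,\,q}$ is. This proves (ii).
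\end{proof}

\section{Quasiconformally invariant Triebel-Lizorkin spaces}\label{s5}

We now prove Theorem \ref{t1.1}. Write $X\equiv\dot F^s_{p,\,q}$, and suppose that for every quasiconformal mapping $f$ there is a constant $C_f$ such that
\begin{equation}\label{e5.1}
\|u\circ f\|_X\le C_f\|u\|_X\qquad\text{for all }u\in C_c^\fz(\rn).
\end{equation}
We have to show that one of (i), (ii) and (iii) of Theorem \ref{t1.1} holds. The first lemma makes \eqref{e5.1} uniform.

\begin{lem}\label{l5.1}
Assume \eqref{e5.1}. For each $K\ge1$ there is $C_K$ such that $\|u\circ f\|_X\le C_K\|u\|_X$ for all $u\in C_c^\fz(\bb)$ and all $K$-quasiconformal $f$ equal to the identity outside $\bb$.
\end{lem}

\begin{proof}
Otherwise there are such $f_i$ and $u_i$ with $\|u_i\circ f_i\|_X>i\|u_i\|_X$. Let $y_i\equiv3ie_1$, where $e_1\equiv(1,0,\dots,0)$. Define $f\equiv y_i+f_i(\cdot-y_i)$ on $B(y_i,1)$ for each $i$, and $f\equiv\mathrm{id}$ elsewhere. This homeomorphism agrees near each point with a $K$-quasiconformal mapping, so it is $K$-quasiconformal. The functions $u_i(\cdot-y_i)$ then contradict \eqref{e5.1}.
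\end{proof}

\begin{lem}\label{l5.2}
Let $s=n/p$ and $v\in C_c^\fz(\rn)$. For $k\in\nn$, let $v_k(x)$ be $v(x)\cos(2^kx_1)$ or $v(x)\sin(2^kx_1)$. Then $\|\vz_k*v_k-v_k\|_p\le C_v2^{-k}$. Moreover, for every nonempty finite set $I\subset\nn$,
$$\Big\|\sum_{k\in I}2^{-ks}v_k\Big\|_X\le C(\# I)^{1/q}\|v\|_p+C_v2^{-\min I},$$
where $C$ is independent of $v$, and both constants are independent of $I$.
\end{lem}

\begin{proof}
Put $E_{j,k}\equiv2^{(j-k)s}(\vz_j*v_k-\delta_{jk}v_k)$, where $\delta_{jk}$ is the Kronecker symbol. We claim that
\begin{equation}\label{e5.2}
\|E_{j,k}\|_p\le C_v2^{-k-|j-k|}\ \text{ for }j\ge0,\qquad\|E_{j,k}\|_p\le C_v2^{-k+jn}\ \text{ for }j<0.
\end{equation}
To prove this we may replace $v_k$ by $ve^{\pm i2^kx_1}$. For $j\ge0$, the function $e^{\mp i2^kx_1}(\vz_j*v_k-\delta_{jk}v_k)$ has Fourier transform $m\widehat v$, where
$$m(\xi)\equiv\widehat\vz(2^{-j}(\xi\pm2^ke_1))-\delta_{jk}.$$
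Note that $m(0)=0$. If $|j-k|\le2$, the derivatives of $m$ of each positive order are $O(2^{-k})$. If $|j-k|>2$, then $m$ and its derivatives are uniformly bounded and supported where $|\xi|\ge2^{\max\{j,k\}-2}$. In both cases every Schwartz seminorm of $m\widehat v$ is $O(2^{-k-D|j-k|})$ for every $D>0$, which gives the first bound. For $j<0$, one integration by parts in the first variable gives $|\vz_j*v_k(x)|\le C_{v,D}2^{-k+jn}(1+2^j|x|)^{-D}$. The second bound follows because $s=n/p$.

Now
$$2^{js}\vz_j*\sum_{k\in I}2^{-ks}v_k=\sum_{k\in I}\delta_{jk}v_k+\sum_{k\in I}E_{j,k}.$$
The $L^p(\ell^q)$ quasi-norm of this sequence in $j$ dominates the required quasi-norm in $X$, also when $p=\fz$. The first sum contributes at most $(\#I)^{1/q}\|v\|_p$. With $\tau\equiv\min\{1,p,q\}$, the second contributes at most $(\sum_{k\in I}\sum_j\|E_{j,k}\|_p^\tau)^{1/\tau}\le C_v2^{-\min I}$.
\end{proof}

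At the endpoints $s=0$ and $s=1$, we will see that invariance forces local embeddings that are compatible only with $q=2$. Sharp embeddings of this kind are studied in \cite{st95}. We test them directly with a classical complex Riesz product; see \cite{z59}. For $M\in\nn$, let
$$b_0(t)\equiv\operatorname{Im}\prod_{m=1}^M\big(1+iM^{-1/2}\cos4^mt\big),\qquad b_1(t)\equiv\int_0^tb_0,$$
and write $c_0\equiv\cos$ and $c_1\equiv\sin$. Then $b_0$ is even and $|b_0|\le(1+1/M)^{M/2}\le2$. The sums $\sum_m\ez_m4^m$ with $\ez_m\in\{0,\pm1\}$ are distinct. Hence $b_0$ has mean zero, $b_1$ is an odd trigonometric polynomial with $|b_1|\le2\pi$, and
\begin{equation}\label{e5.3}
\frac1{2\pi}\int_0^{2\pi}b_s(t)c_s(4^mt)\,dt=\frac{4^{-ms}}{2\sqrt M},\qquad s\in\{0,1\},\ 1\le m\le M.
\end{equation}
We will also use the following form of the Riemann-Lebesgue lemma: if $\psi\in L^1(\rn)$ and $G$ is continuous and $2\pi$-periodic, then
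\begin{equation}\label{e5.4}
\lim_{l\to\fz}\int\psi(x)G(2^lx_1)\,dx=\frac1{2\pi}\int_0^{2\pi}G\,dt\int\psi\,dx.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1.1}]
The spaces in (i), (ii) and (iii) are invariant by \cite{r74}, Proposition \ref{p2.1} and the chain rule, respectively. Conversely, assume \eqref{e5.1}.

{\it Step 1: $s=n/p$.} For $i\in\zz\setminus\{0\}$, let $f_i(x)\equiv x(\max\{|x|,\rho\})^c$ on $\bb$ and $f_i\equiv\mathrm{id}$ elsewhere. Here $(c,\rho)\equiv(1,2^i)$ if $i<0$, and $(c,\rho)\equiv(-1/2,4^{-i})$ if $i>0$. These mappings are uniformly quasiconformal, and $f_i(x)=2^ix$ on $B(0,\rho)$. Choose a nonzero $u\in C_c^\fz(B(0,2^i\rho))$ with enough vanishing moments to ensure that $\|u\|_X<\fz$. Then $u\circ f_i=u(2^i\cdot)$. By Lemma \ref{l5.1} and \eqref{e2.1}, $2^{i(s-n/p)}$ is bounded in $i$. Thus $s=n/p\ge0$. In particular, $X$ now contains every $u\in C_c^\fz(\rn)$, because $2^{js}\|\vz_j*u\|_p\le C_u2^{-n|j|}$.

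{\it Step 2: $s\le1$.} Fix a real $\eta\in C_c^\fz(\bb)$ with $\eta=1$ on $\frac12\bb$, and a nonzero $v\in C_c^\fz(\frac12\bb)$ with $v\ge0$. For real $h\in C_c^\fz(\bb)$ with $|\nabla h|\le1/2$, the mapping $T_h(x)\equiv x+h(x)e_1$ is a $2$-bi-Lipschitz diffeomorphism. So Lemma \ref{l5.1} applies to $T_h$ and $T_h^{-1}$ with a uniform constant. If $h$ is supported in $\frac12\bb$, then $T_h$ maps $\frac12\bb$ onto itself, and $u_0\equiv x_1\eta$ satisfies $u_0\circ T_h-u_0=h$. By homogeneity,
\begin{equation}\label{e5.5}
\|h\|_X\ls\|\nabla h\|_\fz\qquad\text{for all real }h\in C_c^\fz(\tfrac12\bb).
\end{equation}
If $s>0$, then $p<\fz$, and Lemma \ref{l5.2} and \eqref{e5.4} give $\|2^{-k}v_k\|_X\gs2^{k(s-1)}$ for large $k$. Hence \eqref{e5.5} forces $s\le1$.

{\it Step 3: if $s\in(0,1)$, then $q>n/(n+s)$.} This is Remark \ref{r4.1} with $\nu=0$.

From now on $s\in\{0,1\}$. For a real trigonometric polynomial $\theta$ with $|\theta|\le2\pi$ and $|\theta'|\le2$, and for $k\in\nn$, put
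$$g_{\theta,k}(x)\equiv x+\ez2^{-k}\eta(x)\theta(2^kx_1)e_1.$$
Here $\ez>0$ depends only on $\eta$, and is so small that these mappings are among the $T_h$ of Step 2. On $\frac12\bb$ the Jacobian of $g_{\theta,k}$ is $1+\ez\theta'(2^kx_1)$. Let $v_k(x)\equiv v(x)c_s(2^kx_1)$. The implicit constants below may depend on $v$ and $\eta$, but not on $M$, $k$ or $l$.

{\it Step 4: $q\ge2$.} We first show that
\begin{equation}\label{e5.6}
\|h\|_X\ls\|\nabla^sh\|_\fz\qquad\text{for all real }h\in C_c^\fz(\tfrac12\bb).
\end{equation}
For $s=1$ this is \eqref{e5.5}. For $s=0$, let $w_k\equiv[h\cos(2^kx_1)]\circ g_{\sin,k}^{-1}$. By Lemmas \ref{l5.1} and \ref{l5.2}, $\limsup_k\|w_k\|_X\ls\|h\|_\fz$. Since $g_{\sin,k}\to\mathrm{id}$ uniformly, \eqref{e5.4} shows that for every Schwartz function $\psi$,
$$\int w_k\psi\,dx=\int h\cos(2^kx_1)\,[1+\ez\cos(2^kx_1)]\,\psi\circ g_{\sin,k}\,dx\to\frac\ez2\int h\psi\,dx.$$
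So $\vz_j*w_k\to\frac\ez2\vz_j*h$ pointwise for each $j$, and Fatou's lemma gives \eqref{e5.6}.

Fix $M$, and let $h_l\equiv2^{-ls}v\,b_s(2^lx_1)$ for $l\in\nn$. By \eqref{e5.6}, $\|h_l\|_X\ls1$. For $1\le m\le M$ and $k=l+2m$, Lemma \ref{l5.2}, \eqref{e5.3} and \eqref{e5.4} give, as $l\to\fz$,
$$2^{ks}\int(\vz_k*h_l)v_k\,dx=4^{ms}\int v\,b_s(2^lx_1)\,(\vz_k*v_k)\,dx\to\frac1{2\sqrt M}\int v^2\,dx.$$
Hence, for large $l$, we have $\int_\bb2^{ks}|\vz_k*h_l|\gs M^{-1/2}$ for each of these $M$ values of $k$. With $\bar q\equiv\max\{q,1\}$, H\"older's inequality yields
$$1\gs\|h_l\|_{\dot F^s_{p,\,\bar q}}\gs M^{1/\bar q-1}\sum_{m=1}^M\int_\bb2^{(l+2m)s}|\vz_{l+2m}*h_l|\,dx\gs M^{1/\bar q-1/2}.$$
Since $M$ is arbitrary, $q\ge2$.

{\it Step 5: $q\le2$.} Fix $M$, and let $u_l\equiv\sum_{m=1}^M2^{-(l+2m)s}v_{l+2m}$. By Lemma \ref{l5.2}, $\|u_l\|_X\ls M^{1/q}$. So it suffices to prove that $\|u_l\|_X\gs M^{1/2}$ for large $l$.

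Let $s=1$, so that $p=n$. For fixed $u\in C_c^\fz(\frac12\bb)$, Taylor's formula gives
$$u\circ g_{\sin,k}=u+\ez2^{-k}\sin(2^kx_1)\,\partial_1u+O(4^{-k}),$$
with an error supported in $\bb$. Since $2^k\|\vz_k*u\|_n\to0$, Lemmas \ref{l5.1} and \ref{l5.2} show that
$$\|u\|_X\gs2^k\|\vz_k*(u\circ g_{\sin,k})\|_n=\ez\|\sin(2^kx_1)\,\partial_1u\|_n+o(1).$$
Letting $k\to\fz$ and using \eqref{e5.4}, we get $\|u\|_X\gs\|\partial_1u\|_n\gs\|\partial_1u\|_2$. By \eqref{e5.4} again, $\|\partial_1u_l\|_2^2\to\frac M2\|v\|_2^2$ as $l\to\fz$. This gives the required bound.

Let $s=0$. Choose $\psi\in C_c^\fz(\rn)$ with $\psi=1$ on $\bb$ and $\int\psi=0$. Choose also a radial Schwartz function $\phi$, with $\widehat\phi$ supported in an annulus, such that $\sum_j\widehat\vz(2^{-j}\xi)\widehat\phi(2^{-j}\xi)=1$ for $\xi\ne0$. Then $\phi_j\equiv2^{jn}\phi(2^j\cdot)$ satisfies $\|\phi_j*\psi\|_1\ls2^{-|j|}$. So every $w\in C_c^\fz(\bb)$ satisfies
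$$\Big|\int w\,dx\Big|=\Big|\sum_j\int(\vz_j*w)(\phi_j*\psi)\,dx\Big|\ls\|w\|_{\dot F^0_{\fz,\,\fz}}\ls\|w\|_X.$$
Take $w\equiv u_l\circ g_{b_1,l}^{-1}$. By Lemma \ref{l5.1}, \eqref{e5.3} and \eqref{e5.4},
$$\|u_l\|_X\gs\Big|\int u_l\,[1+\ez b_0(2^lx_1)]\,dx\Big|\to\frac{\ez\sqrt M}2\int v\,dx\qquad\text{as }l\to\fz.$$
This is again the required bound. Hence $q=2$ when $s\in\{0,1\}$, and Theorem \ref{t1.1} is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a16} J. Azzam, Bi-Lipschitz parts of quasisymmetric mappings, Rev. Mat. Iberoam. 32 (2016), 589--648.

\bibitem{bss} M. Bonk, E. Saksman and T. Soto, Triebel-Lizorkin spaces on metric spaces via hyperbolic fillings, Indiana Univ. Math. J. 67 (2018), 1625--1663.

\bibitem{bp03} M. Bourdon and H. Pajot, Cohomologie $\ell_p$ et espaces de Besov, J. Reine Angew. Math. 558 (2003), 85--108.

\bibitem{cs06} M. Christ and A. Seeger, Necessary conditions for vector-valued operator inequalities in harmonic analysis, Proc. London Math. Soc. 93 (2006), 447--473.

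\bibitem{cv00} W. S. Cohn and I. E. Verbitsky, Factorization of tent spaces and Hankel operators, J. Funct. Anal. 175 (2000), 308--329.

\bibitem{fj90} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{g73} F. W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, Acta Math. 130 (1973), 265--277.

\bibitem{h01} J. Heinonen, Lectures on Analysis on Metric Spaces, Springer, New York, 2001.

\bibitem{kkss} H. Koch, P. Koskela, E. Saksman and T. Soto, Bounded compositions on scaling invariant Besov spaces, J. Funct. Anal. 266 (2014), 2765--2788.

\bibitem{kyz} P. Koskela, D. Yang and Y. Zhou, Pointwise characterizations of Besov and Triebel-Lizorkin spaces and quasiconformal mappings, Adv. Math. 226 (2011), 3579--3621.

\bibitem{lx} L. Liu and J. Xiao, A sharp capacity gauge solution to the open problem of quasisymmetric composition on $\mathcal Q_\alpha(\rn)$, arXiv:2608.27915.

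\bibitem{r74} H. M. Reimann, Functions of bounded mean oscillation and quasiconformal mappings, Comment. Math. Helv. 49 (1974), 260--276.

\bibitem{s13} B. Scharf, Atomic representations in function spaces and applications to pointwise multipliers and diffeomorphisms, a new approach, Math. Nachr. 286 (2013), 283--305.

\bibitem{st95} W. Sickel and H. Triebel, H\"older inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type, Z. Anal. Anwendungen 14 (1995), 105--140.

\bibitem{t92} H. Triebel, Theory of Function Spaces II, Birkh\"auser, Basel, 1992.

\bibitem{v71} J. V\"ais\"al\"a, Lectures on $n$-Dimensional Quasiconformal Mappings, Lecture Notes in Math. 229, Springer, Berlin, 1971.

\bibitem{wz} Y. Wen and Y. Zhou, BMO preservation and quasiconformality, arXiv:2611.04451.

\bibitem{z59} A. Zygmund, Trigonometric Series, second edition, Cambridge University Press, 1959.

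\end{thebibliography}

\end{document}
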